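\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\nrm}[1]{\|#1\|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\suc}{succ}

\begin{document}
\title[Strictly singular operators with no compact power]{Strictly singular operators with no compact power\\ on mixed Tsirelson and HI spaces}
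\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=T[(\mS_n,\theta_n)_n]$ be a regular mixed Tsirelson space and $\theta=\lim\theta_n^{1/n}$. If $\theta_n/\theta^n$ decreases to zero, in particular if $\theta=1$, then $X$ and the hereditarily indecomposable spaces built on it admit a strictly singular operator none of whose powers is compact. The same holds for the families $(\mA_n)$ when $n^a\theta_n\to\infty$ for all $a>0$. For the Gowers--Maurey space this proves a conjecture of Androulakis and Schlumprecht. Without monotonicity, we show that $X$ admits a strictly singular non-compact operator if $\theta_n/\theta^n\to0$, and none if $\inf\theta_n/\theta^n>0$.
\end{abstract}
\maketitle

\section*{Introduction}
Every operator on the hereditarily indecomposable (HI) space $X_{GM}$ of W.T. Gowers and B. Maurey \cite{GM} is a multiple of the identity plus a strictly singular operator. How far the second summand can be from a compact operator depends on the space. On the space of S.A. Argyros and R. Haydon \cite{AH} it is always compact. On the other hand, strictly singular non-compact operators were found on $X_{GM}$ and on the Schlumprecht space \cite{S} by G. Androulakis and Th. Schlumprecht \cite{AS}, and on HI spaces of Argyros--Deliyanni type \cite{AD} by I. Gasparis \cite{Ga}; see also \cite{ADT,MP2}. A. Manoussakis and A. Pelczar-Barwacz \cite{MP} obtained such operators on all spaces $X_D$ of a natural class built on $T[(\mS_n,\theta_n)_n]$, provided that for some $c>0$
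\begin{equation}\label{old}
\liminf_n\theta_{n+k}/\theta_n>c\quad\text{for all }k.
\end{equation}
They treated also the spaces built on $T[(\mA_n,\theta_n)_n]$ with $n^a\theta_n\to\infty$ for all $a>0$.

Less is known about products. There are spaces on which all products of a fixed number of strictly singular operators are compact \cite{AM,ABM}. It was asked in \cite{MP} whether this happens for HI spaces built on mixed Tsirelson spaces defined by the Schreier families. For $X_{GM}$ it was conjectured in \cite{AS} that some strictly singular operator has no compact power.

Let $X=T[(\mF_n,\theta_n)_n]$ be a regular mixed Tsirelson space, where either $\mF_n=\mS_n$, or $\mF_n=\mA_n$ and $n^a\theta_n\to\infty$ for all $a>0$. Put $\theta=\lim\theta_n^{1/n}$ and $\phi_n=\theta_n/\theta^n$. We prove that \emph{if $\phi_n\searrow0$, then every space built on $X$ admits a strictly singular operator none of whose powers is compact} (Theorem \ref{main}). The hypothesis is automatic if $\theta=1$, hence for the families $(\mA_n)$ and under \eqref{old}. Thus both theorems of \cite{MP} are strengthened, the conjecture of \cite{AS} holds, and the question of \cite{MP} has a negative answer for all these spaces.

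For the Schreier families we go further. \emph{The space $X$ admits a strictly singular non-compact operator whenever $\phi_n\to0$, and it admits none if $\inf\phi_n>0$} (Theorem \ref{general}). The first condition is the one under which G. Androulakis and E. Odell \cite{AO} proved that $X$ is arbitrarily distortable. When $(\phi_n)$ is non-increasing, a regularity condition used for example in \cite{KMP}, we obtain a complete dichotomy. The cases we do not settle are listed in Remark \ref{open}.

We use vectors modeled on an infinite core tree, as in \cite{AS}, and the periodic averages of \cite{MP}. The new point is the length of the period. In \cite{MP} an average of order $m$ involves more than $\theta_m^{-4}$ different weights, which makes the action of each of them a small error. We use only about $1/\phi_m$ weights, so that one weight may act on the average as strongly as the main functional. The two actions combine as a maximum and not as a sum, much as for the interlaced vectors of D. Kutzarova and P.K. Lin \cite{KL}. As a result the norms of sums of the associated functionals can be made to grow as slowly as we wish. We can therefore map a new sequence of vectors onto the preceding one, and repeat this indefinitely.

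The same construction gives a $c_0$- or $c_0^\omega$-spreading model in $X^*$ whenever $\theta=1$ (Corollary \ref{czero}). For the Schlumprecht space such a statement appears in the preprint \cite{BS}, while \cite{ADT} and the later paper \cite{KMP} list it as open. We do not use \cite{BS}.

Section 1 fixes the notation, and Section 2 isolates the one property of the spaces built on $X$ that we need. Section 3 contains a general criterion for boundedness and strict singularity. In Section 4 we estimate periodic averages, and in Section 5 we construct the operator. Section 6 deals with arbitrary weights.

\section{Preliminaries}
Scalars are real. For $x\in c_{00}$ we denote by $\ran x$ the smallest interval containing $\supp x$, and by $Ex$ the restriction of $x$ to $E\subset\N$. Sets $E_1<\dots<E_d$ are \emph{$\mF$-admissible} if $\{\min E_i\}_{i=1}^d\in\mF$, and vectors are $\mF$-admissible if their supports are. The family $\mF[\mathcal G]$ consists of the unions of $\mF$-admissible sequences of members of $\mathcal G$. We consider two cases.
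\begin{itemize}
\item[(S)] $\mF_n=\mS_n$, $n\geq0$, where $\mS_0=\{F:\#F\leq1\}$, $\mS_1=\{F:\#F\leq\min F\}$ and $\mS_{n+1}=\mS_1[\mS_n]$. We put $n\star m=n+m$ and call the index $0$ \emph{neutral}.
\item[(A)] $\mF_n=\mA_n=\{F:\#F\leq n\}$, $n\geq1$. We put $n\star m=nm$ and call the index $1$ \emph{neutral}.
\end{itemize}
These families are compact, hereditary and spreading, they increase with $n$, and $\mF_n[\mF_m]=\mF_{n\star m}$. We need one more fact about them.

\begin{lemma}[{\cite[Lemma 1.2]{ADKM}}]\label{modified}
If $F$ is a union of $k$ pairwise disjoint members of $\mS_n$ and $k\leq\min F$, then $F\in\mS_{n+1}$.
\end{lemma}

The weights are always \emph{regular}: $\theta_n=1$ at the neutral index and $0<\theta_n<1$ otherwise, $\theta_n\searrow0$, and $\theta_{n\star m}\geq\theta_n\theta_m$. The symbol $\searrow$ allows equal terms. In case (A) we always assume that $n^a\theta_n\to\infty$ for all $a>0$. Let
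\[
\theta=\lim_n\theta_n^{1/n},\qquad \phi_n=\theta_n/\theta^n .
\]
In case (A) we have $\theta=1$. In both cases $\phi_n\leq1$, $\phi_{n\star m}\geq\phi_n\phi_m$ and $\phi_n^{1/n}\to1$.

Let $K$ be the smallest set that contains all $\pm e_n^*$ and contains $f=\theta_m(f_1+\dots+f_d)$ whenever $m$ is not neutral and $f_1,\dots,f_d\in K$ are $\mF_m$-admissible. We say that such an $f$ has \emph{index} $m$. The space $X=T[(\mF_n,\theta_n)_n]$ is the completion of $c_{00}$ under the norm $\nrm x=\sup_{f\in K}f(x)$. Its basis is $1$-unconditional, it does not contain $c_0$, and in case (S) it is reflexive \cite{AD}. Put
\[
\nrm x_{[k]}=\sup\Big\{\sum_i\nrm{E_ix}:\ (E_i)\ \mF_k\text{-admissible intervals}\Big\},\qquad |x|_k=\theta^k\nrm x_{[k]}.
\]
Then $\nrm x$ is the supremum of $\nrm x_\infty$ and of the numbers $\theta_m\nrm x_{[m]}$, $m$ not neutral. Since $\mF_{j\star k}=\mF_k[\mF_j]$, we have
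\begin{equation}\label{split}
\theta_j\nrm x_{[j\star k]}\leq\nrm x_{[k]} .
\end{equation}

The inductive construction of $g\in K$ is recorded by a \emph{tree-analysis}. We identify its nodes with their supports, so a node of index $j$ is the union of its $\mF_j$-admissible successors. The \emph{order} $\ord(v)$ of a node is the $\star$-product of the indices of its strict predecessors. By regularity, the functional at $v$ enters $g$ with a coefficient at most $\theta_{\ord(v)}$. Induction on the height shows that in any finite tree of sets of this kind
\begin{equation}\label{minima}
\{\min v:\ \ord(v)\leq k\}\in\mF_k\quad\text{for every }k.
\end{equation}

\section{Spaces built on $T[(\mF_n,\theta_n)_n]$}
The following definition is suggested by the comparison of $X_{GM}$ with the Schlumprecht space in \cite{AS}.

\begin{definition}\label{built}
The completion $Z$ of $c_{00}$ under a norm $\nrm\cdot_Z$ is \emph{built on $X$} if, for some non-decreasing function $\psi$ on $\N$ tending to infinity,
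\begin{equation}\label{Z}
\nrm x\leq\nrm x_Z\leq\nrm x+\sum_{s\in\supp x}\ \sup_{m\geq\psi(s)}\theta_m\nrm x_{[m]},\qquad x\in c_{00}.
\end{equation}
\end{definition}

Clearly $X$ is built on itself. The spaces $X_D$ of \cite{MP} have the following form. Fix an injection $\sigma$ from a countable set of finite block sequences into the non-neutral indices. Let $D\supset K$ be a subset of $c_{00}$, bounded in the supremum norm, and let $D_m$ be the set of results of the operation $\theta_m(f_1+\dots+f_d)$ on $\mF_m$-admissible sequences in $D$. Suppose that each element of $D$ is some $\pm e_n^*$, or belongs to some $D_m$, or is a \emph{special functional}
\[
\rho E(f_1+\dots+f_d),\qquad f_1<\dots<f_d,\quad f_1\in\bigcup_mD_m,\quad f_{i+1}\in D_{\sigma(f_1,\dots,f_i)},
\]
where $0<\rho\leq1$ and $E$ is an interval. The norm of $X_D$ is $\nrm x_D=\sup_{f\in D}|f(x)|$.

\begin{proposition}\label{examples}
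Every space $X_D$ is built on $X$. The space $X_{GM}$ is built on the Schlumprecht space $T[(\mA_n,1/\log_2(n+1))_n]$.
\end{proposition}
\begin{proof}
The left inequality in \eqref{Z} is clear. Let $\psi(s)$ be the least value of $\sigma$ on sequences whose last term has $\max\supp\geq s$. Since $\sigma$ is injective, $\psi(s)\to\infty$. Let $\nrm x'=\sup_E\nrm{Ex}_D$, where $E$ runs over intervals, and define $\nrm\cdot'_{[m]}$ from $\nrm\cdot'$ as before. The description of $D$ gives
\begin{equation}\label{implicit}
\nrm y'\leq\max\Big\{\nrm y_\infty,\ \sup\sum_{i=1}^d\theta_{m_i}\nrm{E_iy}'_{[m_i]}\Big\},
\end{equation}
with the supremum over $d\geq1$, intervals $E_1<\dots<E_d$ and non-neutral indices satisfying $m_{i+1}\geq\psi(\max E_i)$. The norm of $X_{GM}$ also satisfies \eqref{implicit}, by its implicit equation \cite{GM}. Its special functionals have the above form, with $D_m$ formed from functionals in the dual unit ball.

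Fix $x$ and let $q_s=\sup_{m\geq\psi(s)}\theta_m\nrm x_{[m]}$. For a restriction $y$ of $x$, let $Q(y)$ be the sum of $q_s$ over all $s\in\supp y$ except the largest. We prove $\nrm y'\leq\nrm y+Q(y)$ by induction on $\#\supp y$.

Consider one sum in \eqref{implicit} and discard the $E_i$ with $E_iy=0$. Choose admissible intervals computing each $\nrm{E_iy}'_{[m_i]}$. If one of them contains $\supp y$, the sum is at most $\gamma\nrm y'$, where $\gamma<1$ is the largest non-neutral weight. Otherwise the inductive hypothesis applies to all the pieces, and the sum is at most
\[
\sum_i\theta_{m_i}\nrm{E_iy}_{[m_i]}+\sum_iQ(E_iy)\leq\nrm y+\sum_{i<d}q_{s_i}+\sum_iQ(E_iy)\leq\nrm y+Q(y),
\]
where $s_i=\max\supp E_iy$. Hence $\nrm y'\leq\max\{\gamma\nrm y',\nrm y+Q(y)\}$, which completes the induction.
\end{proof}

\section{A strictly singular operator in a general situation}
We adapt the method of \cite{Ga,ADT,MP} to operators whose range is spanned by a block sequence. Given a block sequence $(f_n)$, a \emph{graded set of order $r$} is a finite set $G\subset\N$ with indices $d_n\leq r$, $n\in G$, such that $(f_n)_{d_n\leq k}$ is $\mF_k$-admissible for every $k$.

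\begin{proposition}\label{operator}
Let $r_0<r_1<\dots$ be indices with $r_0$ neutral, let $p$ be a non-decreasing function, and let $(y_n)\subset X$, $(f_n)\subset K$ be block sequences with $\max\supp y_n\leq\min\supp f_n$. Suppose that for some $C$ and all $l\geq1$:
\begin{enumerate}
\item $|y_n|_j\leq p(j)$ for all $n,j$, and $\phi_jp(j)\leq C4^{-l}$ for $j\geq r_{l-1}$;
\item $\sum_{n\in G}\theta^{d_n}|f_n(w)|\leq C2^l\nrm w$ for all $w\in X$ and all graded sets $G$ of order $r_l$.
\end{enumerate}
Let $Z$ be built on $X$, and suppose that all $y_n$ are supported in a set $\{s_1<s_2<\dots\}$ with $\psi(s_l)\geq r_l$. Then $Tw=\sum_nf_n(w)y_n$ defines a bounded strictly singular operator from $X$ to $Z$.
\end{proposition}
\begin{proof}
Fix $g\in K$ and a tree-analysis of $g$. In case (S) insert new nodes, replacing each $\mS_j$-admissible splitting by $j$ consecutive $\mS_1$-admissible ones. The orders of the old nodes do not change.

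For each $n$ with $g(y_n)\neq0$ let $v$ be the last node containing $\supp g\cap\ran y_n$. If $v$ is terminal, put $d_n=o_n=\ord(v)$; then $|g(y_n)|\leq\theta_{o_n}\nrm{y_n}$. Otherwise let $d_n$ be the order of the successors of $v$, and let $o_n\geq d_n$ be the order of the first old nodes strictly below $v$. These old nodes are $\mF_j$-admissible for some $j\leq o_n$, where $j=o_n-d_n+1$ in case (S). Hence $|g(y_n)|\leq\theta_{o_n}\nrm{y_n}_{[j]}$. In all cases
\[
|g(y_n)|\leq\theta^{d_n-1}\phi_{o_n}p(o_n).
\]

The range of $y_n$ contains the minimum of a node of order $d_n$. By \eqref{minima} and spreading, $G_l=\{n:r_{l-1}\leq o_n<r_l\}$ is therefore a graded set of order $r_l$ for $(f_n)$. For $w\in c_{00}$ we obtain
\[
|g(Tw)|\leq\sum_{l\geq1}C\theta^{-1}4^{-l}\sum_{n\in G_l}\theta^{d_n}|f_n(w)| .
\]
By (2), the $l$-th term is at most $C'2^{-l}\nrm w$, where $C'=C^2/\theta$. So $T$ is bounded on $X$. If $g$ has index $m$, then $o_n\geq m$ for all $n$, whence
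\begin{equation}\label{W}
\theta_m\nrm{Tw}_{[m]}\leq C'2^{-l}\nrm w\qquad\text{for }m\geq r_l .
\end{equation}

Let $N_l(w)$ be the supremum of $\sum_{n\in F}|f_n(w)|$ over $\mF_{r_l}$-admissible families $(f_n)_{n\in F}$. The same estimate gives $\nrm{Tw}\leq C\theta^{-1}N_l(w)+C'2^{-l}\nrm w$. Now $N_l(w)$ is the norm of the image of $w$ under a bounded operator into $C(\Delta)$, where $\Delta$ is the countable compact space of such families with signs. Every infinite-dimensional closed subspace of $C(\Delta)$ contains $c_0$ \cite{PS}, while $X$ does not. Hence every infinite-dimensional subspace of $X$ contains unit vectors with $N_l$ arbitrarily small, and $T:X\to X$ is strictly singular.

Finally, \eqref{Z} and \eqref{W} give $\nrm{Tw}_Z\leq(1+l)\nrm{Tw}+C'2^{-l}\nrm w$ for every $l$. Thus $T:X\to Z$ is bounded and strictly singular.
\end{proof}

\section{Periodic averages and their bounds}
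In case (S) let $\nrm x_{[N,j]}$ be the supremum of $\sum_{i=1}^N\nrm{E_ix}_{[j]}$ over intervals $E_1<\dots<E_N$. In case (A) put $\nrm x_{[N,j]}=\nrm x_{[j]}$.

\begin{definition}
A function $p$ is a \emph{bound} for a block sequence $(x_n)$ if, for some $\e_n\searrow0$, we have $\theta^j\nrm{x_n}_{[n,j]}\leq(1+\e_n)p(j)$ for all $n$ and $j$.
\end{definition}

Bounds pass to subsequences. In case (S), since $\min\supp x_n\geq n$,
\begin{equation}\label{trivial}
\theta^j\nrm{x_n}_{[n,j]}\leq\theta^j\nrm{x_n}_{[j+1]}\leq\frac{\nrm{x_n}}{\theta\phi_{j+1}} .
\end{equation}
The next lemma estimates repeated averages one step at a time. It holds for all regular weights.

\begin{lemma}\label{step}
In case (S), let $(z_n)$ be a block sequence and $M\in\N$. There is a block sequence of vectors of the form
\[
w_n=\frac1{\theta k}(z_{i_1}+\dots+z_{i_k}),\qquad Mk\leq\min\supp w_n,
\]
with the following property. If $p$ is a bound for $(z_n)$, then $(w_n)$ has the bound $p'$ given by $p'(0)=\sup_{i\geq0}\phi_{i+1}p(i)$ and $p'(j)=p(j-1)$ for $j\geq1$. Repeating this $m$ times gives a sequence with the bound
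\begin{equation}\label{iterate}
j\mapsto\begin{cases}\sup_{i\geq0}\phi_{m-j+i}\,p(i),&j<m,\\ p(j-m),&j\geq m.\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
Let $k=n^2$. Choose $n\leq i_1<\dots<i_k$ so that $z_{i_1}>w_{n-1}$, $\min\supp z_{i_1}\geq Mk$ and $i_{s+1}\geq\max\supp z_{i_s}$. Put $z=\sum_sz_{i_s}$ and $P(j)=(1+\e_n)\theta^{-j}p(j)$. If an interval $E$ meets $t\geq1$ of the summands, then
\begin{equation}\label{interval}
\nrm{Ez}_{[j]}\leq(t-1+\theta_1^{-1})P(j-1),\qquad j\geq1 .
\end{equation}
Indeed, take an $\mS_j$-admissible family of subintervals of $E$, and let $z_{i_s}$ be the first summand it meets. The family splits into at most $\max\supp z_{i_s}\leq i_{s+1}$ successive $\mS_{j-1}$-admissible families. So each later summand contributes at most $P(j-1)$. By \eqref{split}, $z_{i_s}$ contributes at most $\theta_1^{-1}P(j-1)$.

From \eqref{interval} and $\nrm z_\infty\leq P(0)$ we also get
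\[
\nrm{Ez}\leq(t-1+\theta_1^{-1})\sup_{j\geq1}\theta_jP(j-1).
\]
For $n$ successive intervals, the factors $t-1+\theta_1^{-1}$ add up to at most $k+n/\theta_1=k(1+1/(n\theta_1))$. Thus $p'$ is a bound for $(w_n)$. The bound \eqref{iterate} follows by induction from $\phi_a\phi_b\leq\phi_{a+b}$.
\end{proof}

For the rest of this section, and in Section 5, we assume that $\phi_n\searrow0$. Let $R\in\N$ and $0<\eta\leq1$. An index $m>R$ is \emph{$(R,\eta)$-flat} if
\begin{align*}
&\phi_{m-R}\leq(1+\eta)\phi_m&&\text{in case (S),}\\
&m\theta_m\geq6\quad\text{and}\quad\sum_{s=1}^m\theta_{\lceil s/(2R)\rceil}\leq(1+\eta)m\theta_m&&\text{in case (A).}
\end{align*}

\begin{lemma}\label{flat}
There are arbitrarily large $(R,\eta)$-flat indices $m$ with $\phi_m\leq2\phi_{m\star R}$.
\end{lemma}
\begin{proof}
In case (S) we have $\phi_{m-R}\leq(1+\eta)\phi_{m+R}$ for infinitely many $m$, since otherwise $\phi_n$ would decay exponentially.

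In case (A) fix a small $a>0$. As $t^a\theta_t\to\infty$, there are arbitrarily large $k$ with $t^a\theta_t\leq k^a\theta_k$ for all $t\leq k$. For $m=\lfloor k/R\rfloor$ and $t\leq m$ this gives $\theta_t\leq(2Rm/t)^a\theta_{mR}$. Hence $\theta_m\leq(2R)^a\theta_{mR}$ and
\[
\sum_{s=1}^m\theta_{\lceil s/(2R)\rceil}\leq\theta_m\sum_{s=1}^m(4R^2m/s)^a\leq\frac{(4R^2)^a}{1-a}\,m\theta_m .\qedhere
\]
\end{proof}

A \emph{periodic average of order $m$} of $M$ block sequences is a vector $x=\theta_m^{-1}\sum_i\lambda_ix_i$, where $\lambda_i>0$, $\sum_i\lambda_i=1$, and $(x_i)$ is an $\mF_m$-admissible sequence whose terms are taken from the $M$ sequences in cyclic order.

\begin{proposition}\label{periodic}
Let $m$ be $(R,\eta)$-flat, $1\leq M\phi_m\leq3$, $J\geq R$ and $\Lambda\geq1$. Suppose that $M$ block sequences have non-decreasing bounds $p_1,\dots,p_M$ such that
\begin{itemize}
\item[(P1)] $p_a(j)=\Lambda$ for $j\leq J$, and $\phi_jp_a(j)\leq\Lambda$ for all $j$, for every $a$;
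\item[(P2)] for each $j>J$ we have $\phi_jp_a(j)\leq\eta\Lambda/M$ for all but at most one $a$.
\end{itemize}
Put $q=\frac1M\sum_ap_a$ and $\Lambda'=(1+3\eta)\Lambda$. Then some block sequence of their periodic averages of order $m$ has the bound
\[
p(j)=\begin{cases}\Lambda',&j\leq R,\\ \min\{\Lambda'/\phi_j,\ q(j)/\phi_m\},&j>R.\end{cases}
\]
\end{proposition}
\begin{proof}
It is enough to obtain the estimate $\Lambda'$ for $j\leq R$ and the estimate $q(j)/\phi_m$ for all $j$. The estimate $\Lambda'/\phi_j$ then follows from the one at the neutral index, because $\theta_j\nrm y_{[j]}\leq\nrm y$.

\emph{Case (S).} Form a block sequence $(z_n)$, where $z_n$ is the arithmetic mean of $M$ successive vectors, one from each sequence and each of number at least $n$. Then $q$ is a bound for $(z_n)$. Apply Lemma \ref{step} $m$ times and divide by $\phi_m$. We obtain periodic averages of order $m$.

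For $j\geq m$, \eqref{iterate} gives the estimate $q(j-m)/\phi_m\leq q(j)/\phi_m$. For $j<m$ it gives
\[
\phi_m^{-1}\sup_i\phi_{m-j+i}\,q(i)\leq\phi_m^{-1}\sup_i\phi_iq(i)\leq\Lambda/\phi_m\leq q(j)/\phi_m .
\]
Now let $j\leq R$. If $i\leq J$, then $\phi_{m-j+i}q(i)\leq\phi_{m-R}\Lambda\leq(1+\eta)\Lambda\phi_m$. If $i>J$, then by (P1) and (P2)
\[
\phi_{m-j+i}q(i)\leq\phi_iq(i)\leq(1+\eta)\Lambda/M\leq(1+\eta)\Lambda\phi_m .
\]
This proves the estimate $\Lambda'$.

\emph{Case (A).} We have $M\leq3/\theta_m\leq m/2$, so $k=M\lfloor m/M\rfloor\geq m/2$. Let $x=(k\theta_m)^{-1}\sum_{i=1}^kx_i$, where the successive vectors $x_i$ are taken cyclically and far out in the sequences. After dividing by a factor close to $1$, we may assume that $\nrm{x_i}_{[j]}\leq p_a(j)$ when $x_i$ comes from the $a$-th sequence. The triangle inequality gives $\nrm x_{[j]}\leq q(j)/\theta_m$. It remains to estimate $\nrm x_{[R]}$.

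Let $g$ be a sum of at most $R$ successive elements of $K$. Join their tree-analyses under a root of index $R$. Any other node $v$ enters $g$ with a coefficient at most $\theta_{\ord(v)/R}$. Call a node \emph{heavy} if its index exceeds $J$, and cut each branch at its first heavy node. For $i$ with $g(x_i)\neq0$, let $v_i$ be the last node of the cut tree containing $\supp g\cap\ran x_i$.

Suppose that $v_i$ is not heavy. Let $u_i=v_i$ if $v_i$ is terminal, and otherwise let $u_i$ be a successor of $v_i$ with $\min u_i\in\ran x_i$. By (P1),
\[
|g(x_i)|\leq\Lambda\theta_{\ord(u_i)/R}.
\]

Suppose that $v$ is heavy and equals some $v_i$. The numbers $i$ with $v_i=v$ span an interval of $t_v$ integers. These intervals are pairwise disjoint and contain no $i$ of the first kind. At most $\lceil t_v/M\rceil\leq1+(t_v-1)/M$ of these $x_i$ come from the exceptional sequence in (P2). Therefore
\[
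\sum_{i:\,v_i=v}|g(x_i)|\leq\Lambda\Big(\theta_{\ord(v)/R}+\frac{t_v-1}M+\frac{\eta t_v}M\Big).
\]

List the nodes $u_i$ and these heavy nodes, and let $k'$ be the length of the list. Then $\sum_v(t_v-1)\leq k-k'$. Nodes of the same kind have distinct minima, so by \eqref{minima} at most $2t$ entries have order at most $t$. Using flatness, $\theta_{\lceil s/(2R)\rceil}\geq\theta_m$ for $s\leq m$, and $1/M\leq\theta_m$, we get
\[
\Big|g\Big(\sum_ix_i\Big)\Big|\leq\Lambda\Big(\sum_{s=1}^{k'}\theta_{\lceil s/(2R)\rceil}+\frac{k-k'}M+\frac{\eta k}M\Big)\leq\Lambda\theta_m(k+\eta m+\eta k)\leq\Lambda'k\theta_m .
\]
Thus $\nrm x_{[R]}\leq\Lambda'$.
\end{proof}

\section{Construction of the operator}
Fix $\Gamma\in\{1,2\}$ and indices $r_0<r_1<\dots$. Put $\eta_l=2^{-l-4}$ and $\Lambda_l=\prod_{k\geq l}(1+3\eta_k)<2$.

We build a \emph{core tree} whose nodes $\mu_0=\emptyset,\mu_1,\dots$ are enumerated level by level. We write $|\mu|$ for the level of a node and $\preceq$ for the tree order. At step $i$ let $l=|\mu_i|$ and $B_i=M_0\cdots M_{i-1}$. Using Lemma \ref{flat}, choose $R_i$ and then $m_i$ so that
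\begin{itemize}
\item[(R1)] $R_i>r_l\star m_0\star\dots\star m_{i-1}$ and $2B_i^2\phi_{R_i}\leq\eta_i$;
\item[(R2)] $m_i$ is $(R_i,\eta_l)$-flat and $\phi_{m_i}\leq4^{-l-1}$;
\item[(R3)] $\phi_{m_i}\leq2\phi_{m_i\star R_i}$.
\end{itemize}
Give $\mu_i$ exactly $M_i=\lceil\Gamma/\phi_{m_i}\rceil$ successors. For $\mu=\mu_i$ we also write $R_\mu$, $m_\mu$, $M_\mu$.

We define pairs $(x,f)$ of \emph{type} $\mu$ and \emph{height} $h$. The pairs of height $0$, of any type, are $(e_s,e_s^*)$. A pair of type $\mu$ and height $h+1$ has the form
\[
x=\theta_{m_\mu}^{-1}\sum_i\lambda_ix_i,\qquad f=\theta_{m_\mu}\sum_if_i,
\]
where $x$ is a periodic average of order $m_\mu$, and the pairs $(x_i,f_i)$ have height $h$ and types running cyclically through $\suc(\mu)$. In every pair $f\in K$, $\supp f=\supp x$ and $f(x)=1$.

\begin{lemma}\label{vectors}
There is a non-decreasing function $p$ with the following properties. For every infinite $L\subset\N$ and every $h$ there are pairs $(x,f)$ of type $\emptyset$ and height $h$, supported in $L$ arbitrarily far out, such that $\nrm x\leq4$ and $|x|_j\leq2p(j)$ for all $j$. If $\Gamma=2$, then $\phi_jp(j)\to0$. Condition {\rm(R3)} is not needed here.
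\end{lemma}
\begin{proof}
Define $p_\mu(j)=\Lambda_{|\mu|}$ for $j\leq R_\mu$, and
\begin{equation}\label{recursion}
p_\mu(j)=\min\Big\{\frac{\Lambda_{|\mu|}}{\phi_j},\ \frac1{M_\mu\phi_{m_\mu}}\sum_{\nu\in\suc(\mu)}p_\nu(j)\Big\}\qquad\text{for }j>R_\mu .
\end{equation}
For each $j$ this is a finite recursion. Since $\phi_{m_\mu}\leq1/4$, it shows that $p_\mu\geq1$ is non-decreasing, and $\phi_jp_\mu(j)\leq\Lambda_{|\mu|}$.

Let $R_i<j\leq R_{i+1}$ and $\mu\not\preceq\mu_i$. Unfolding \eqref{recursion} from $\mu$, we pass only through nodes $\mu_k$ with $k<i$. We stop at nodes $\mu_k$ with $k>i$, where the value is less than $2$. As $1/\phi_{m_k}\leq M_k$, we get $p_\mu(j)\leq2B_i$. By (R1),
\begin{equation}\label{off}
\phi_jp_\mu(j)\leq\eta_i/B_i .
\end{equation}

At most one successor of a node $\mu_k$ precedes or equals a given $\mu_i$. Hence the functions $p_\nu$, $\nu\in\suc(\mu_k)$, satisfy (P1) and (P2) with $J=R_{k+1}$, $\Lambda=\Lambda_{|\mu_k|+1}$ and $\eta=\eta_{|\mu_k|}$. By Proposition \ref{periodic} and induction on $h$, for every $\mu$ there is a block sequence of vectors of type $\mu$ and height $h$, supported in $L$, with the bound $p_\mu$. This gives the first assertion with $p=p_\emptyset$.

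Let again $R_i<j\leq R_{i+1}$. If $\mu_k\prec\mu_i$ and $\nu\preceq\mu_i$ is a successor of $\mu_k$, then \eqref{recursion} and \eqref{off} give
\[
\phi_jp_{\mu_k}(j)\leq\Gamma^{-1}\phi_jp_\nu(j)+M_k\eta_i/B_i .
\]
Following the branch from the root to $\mu_i$, and using $\sum_{k<i}M_k\leq B_i$, we obtain $\phi_jp(j)\leq2\Gamma^{-|\mu_i|}+\eta_i$. For $\Gamma=2$ this tends to zero.
\end{proof}

We turn to the functionals. Let $\kappa_\mu=\prod_{\nu\prec\mu}\phi_{m_\nu}$, and let $b_\mu$ be the $\star$-product of the $m_\nu$ with $\nu\preceq\mu$. Let $f$ have type $\emptyset$ and height greater than $l$. Collecting its components at level $l$ according to their types, we write
\begin{equation}\label{level}
f=\sum_{|\mu|=l}\kappa_\mu F_\mu,\qquad F_\mu=\phi_{m_\mu}\theta^{b_\mu}\sum_ig_i .
\end{equation}
Here $(g_i)$ is an $\mF_{b_\mu}$-admissible family of functionals with types in $\suc(\mu)$. Since $M_\mu\phi_{m_\mu}\leq\Gamma+4^{-|\mu|-1}$, we have
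\begin{equation}\label{mass}
\sum_{|\mu|=l}\kappa_\mu\leq\prod_{k<l}(\Gamma+4^{-k-1})\leq2\Gamma^l .
\end{equation}
This estimate does not depend on $(r_l)$, and it is the reason for keeping the periods short.

\begin{lemma}\label{functionals}
Let $(f_n)$ be a block sequence such that $f_n$ has type $\emptyset$, height $n$ and $\min\supp f_n>r_n$. If $G$ is a graded set of order $r_l$ and $\min G\geq l+2$, then
\[
\sum_{n\in G}\theta^{d_n}|f_n(w)|\leq4\theta^{-1}\Gamma^l\nrm w,\qquad w\in X.
\]
\end{lemma}
\begin{proof}
Fix $\mu$ with $|\mu|=l$, and put $r=r_l$, $b=b_\mu$. Let $F^n_\mu$ be the component of $f_n$ in \eqref{level}. By \eqref{mass} it suffices to prove that
\[
\sum_{n\in G}\theta^{d_n}|F^n_\mu(w)|\leq2\theta^{-1}\nrm w .
\]

In case (A) the functionals $g_i$ occurring in all the $F_\mu^n$, $n\in G$, are $\mA_{rb}$-admissible. The sum is thus at most $(\theta_{m_\mu}/\theta_{rb})\nrm w\leq2\nrm w$, by (R1) and (R3).

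In case (S) each $g_i$ has some index $m>r$. For $k\leq r$ we have $\mS_m=\mS_k[\mS_{m-k}]$ and $\theta_m\leq\theta^k\theta_{m-k}$. So $g_i$ is $\theta^k$ times the sum of an $\mS_k$-admissible family of functionals of norm at most $1$. Taking $k=r-d_n$, we see that $\theta^{d_n}F^n_\mu$ is $\phi_{m_\mu}\theta^{b+r}$ times the sum of an $\mS_{b+r-d_n}$-admissible family of such functionals.

For fixed $d$, the union of these families over all $n$ with $d_n=d$ is $\mS_{b+r}$-admissible. There are at most $r+1$ values of $d$, and all supports start after $r$. By Lemma \ref{modified} the whole family is $\mS_{b+r+1}$-admissible. Hence the sum is at most
\[
\phi_{m_\mu}\theta^{b+r}\nrm w_{[b+r+1]}\leq\frac{\phi_{m_\mu}}{\theta\phi_{b+r+1}}\nrm w\leq\frac2\theta\nrm w ,
\]
since $b+r+1\leq m_\mu+R_\mu$.
\end{proof}

\begin{theorem}\label{main}
Let $X=T[(\mF_n,\theta_n)_n]$ be as in Section 1 and suppose that $\phi_n\searrow0$. Then every space $Z$ built on $X$ admits a bounded strictly singular operator none of whose powers is compact. This applies in particular to $X$, to every space $X_D$ built on it, and to the Gowers--Maurey space.
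\end{theorem}
\begin{proof}
Let $\Gamma=2$. We choose sequences $r^i=(r^i_l)_{l\geq0}$ and functions $p_i$, $i\geq0$, by induction. The sequence $r^0$ is arbitrary. Given $r^i$, build a core tree for it and let $p_i$ be given by Lemma \ref{vectors}. Since $\phi_jp_i(j)\to0$, we can choose $r^{i+1}$ with $r_0^{i+1}$ neutral and
\[
\phi_jp_i(j)\leq C_i4^{-l}\qquad\text{for }l\geq1,\ j\geq r^{i+1}_{l-1},
\]
for some constant $C_i$. Then choose pairwise disjoint infinite sets $L_i\subset\N$ such that the $l$-th element $s$ of $L_i$ satisfies $\psi(s)\geq r_l^{i+1}$.

By Lemma \ref{vectors}, for each $i$ there is a block sequence of pairs $(x_n^i,f_n^i)$ of type $\emptyset$ and height $n$ for the $i$-th tree, supported in $L_i$, with $\nrm{x^i_n}\leq4$ and $|x_n^i|_j\leq2p_i(j)$. We may also require that $\min\supp f_n^i>r_n^i$ and, for $i\geq1$, that $x_n^{i-1}<f_n^i$.

Lemma \ref{functionals} gives condition (2) of Proposition \ref{operator} for $(f_n^i)_n$ and $r^i$, because the terms with $n\leq l+1$ add at most $(l+1)\nrm w$. Therefore
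\[
T_iw=\sum_nf_n^i(w)\,x_n^{i-1},\qquad i\geq1,
\]
are bounded strictly singular operators from $X$ to $Z$. Let $I:Z\to X$ be the formal identity, and put
\[
T=\sum_{i\geq1}\tau_iT_iI,\qquad\tau_i=2^{-i}\nrm{T_i}^{-1}.
\]
This is a strictly singular operator on $Z$. As the sets $L_i$ are disjoint, $Tx_n^i=\tau_ix_n^{i-1}$, and so $T^ix_n^i=\tau_1\cdots\tau_i\,x_n^0$.

The sequence $x_n^i=T_{i+1}x_n^{i+1}$, $n\in\N$, is bounded in $Z$. On the other hand $\nrm{x_n^0-x_k^0}_Z\geq f_n^0(x_n^0-x_k^0)=1$ for $n\neq k$. Hence $T^i$ is not compact. The last assertion follows from Proposition \ref{examples}.
\end{proof}

Taking $\Gamma=1$ and $r_l=l+1$ in Lemmas \ref{vectors} and \ref{functionals}, we obtain the following.

\begin{corollary}\label{czero}
If $\theta=1$, there is a block sequence $(f_n)\subset X^*$ such that $\nrm{f_n}\geq1/4$ and $\nrm{\sum_{n\in G}\pm f_n}\leq4$ whenever $l\geq1$, $G\in\mF_l$ and $\min G\geq l+2$.
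\end{corollary}

\begin{remark}
Condition \eqref{old} gives $\theta\geq c^{1/k}$ for all $k$, so it implies $\theta=1$. The converse, stated in a remark in \cite{MP}, does not hold. If $(n_j)$ increases fast enough, the regular form of $T[(\mS_{n_j},2^{-3^j})_j]$ has $\theta=1$, while $\theta_{n_j+k}=\theta_{n_j}\theta_k$ for each $k$ and all large $j$.
\end{remark}

\section{Arbitrary weights}
In this section we are in case (S), and $(\phi_n)$ need not be monotone. We start with a lemma of a kind familiar from the study of distortion, cf. \cite{AO}.

\begin{lemma}\label{krivine}
For every $R\in\N$, each block subspace of $X$ contains a vector $w\neq0$ with $|w|_k\leq3\theta_1^{-1}\nrm w$ for all $k\leq R$.
\end{lemma}
\begin{proof}
Let $(w_n^0)$ be a normalized block sequence in the subspace. Given $(w_n^t)_n$, pass to a subsequence so that $\nrm{w_n^t}\to\nu_t$, and obtain $(w_n^{t+1})_n$ from it by Lemma \ref{step}. Each $w_n^t$ is $\theta^{-t}$ times a convex combination of an $\mS_t$-admissible family of unit vectors. Thus $\phi_t\leq\nu_t\leq\theta^{-t}$.

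By \eqref{trivial}, $(w_n^t)_n$ has a bound whose value at $0$ is $\nu_t/\theta_1$. By Lemma \ref{step}, it follows that $\limsup_n|w_n^t|_k\leq\nu_{t-k}/\theta_1$ for $k\leq t$. Since $2^{t/R}\nu_t\to\infty$, at some $t\geq R$ this sequence exceeds all its earlier values. Then $\nu_{t-k}\leq2\nu_t$ for $k\leq R$, and we take $w=w_n^t$ with $n$ large.
\end{proof}

Part (b) below is classical for the Tsirelson space. For related results on subspaces of $T[(\mA_n,\theta_n)_n]$ see \cite{KMP}.

\begin{theorem}\label{general}
Let $X=T[(\mS_n,\theta_n)_n]$ be regular.
\begin{itemize}
\item[(a)] If $\phi_n\to0$, then $X$ admits a strictly singular non-compact operator.
\item[(b)] If $\inf_n\phi_n>0$, then every strictly singular operator on $X$ is compact.
\end{itemize}
\end{theorem}
\begin{proof}[Proof of {\rm(a)}]
By Theorem \ref{main} we may assume that $\theta<1$. Let $\bar\phi_n=\max_{k\geq n}\phi_k$. The weights $\bar\phi_n\theta^n$ are regular, have the same $\theta$, and define a space $\bar X$ with a larger norm. We have $\bar\phi_n\searrow0$.

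Build a core tree for $\bar X$ with $\Gamma=2$, replacing (R3) by the condition $\bar\phi_{m_i}=\phi_{m_i}$. This is possible: if $m'$ is flat for $(\bar\phi_n)$, and $m\geq m'$ satisfies $\phi_m=\bar\phi_{m'}$, then $m$ is flat and $\bar\phi_m=\phi_m$. Lemma \ref{vectors} gives a block sequence of pairs $(x_n,f_n)$ of type $\emptyset$ and height $n$ with $\nrm{x_n}\leq4$. By the choice of the $m_i$, each $f_n$ belongs to the norming set $K$ of $X$.

Let $I_n=\ran f_n$ and $t_n=\min I_n$. For every $k\geq0$,
\begin{equation}\label{inherit}
\Big\|\sum_n|I_nw|_k\,e_{t_n}\Big\|\leq|w|_k .
\end{equation}
Indeed, for $\mS_j$-admissible intervals $(E_i)$, \eqref{split} gives $\theta_j\sum_i|E_iy|_k\leq|y|_k$. Now \eqref{inherit} follows by induction on the tree-analysis of a functional norming the left side.

Put $Tw=\sum_nf_n(w)e_{t_n}$. By \eqref{inherit} with $k=0$, $T$ is bounded. It is not compact, since $Tx_n=e_{t_n}$. Fix $l$ and let $R=\max_{|\mu|=l}b_\mu$. If $w>f_l$, then \eqref{level}, \eqref{inherit}, \eqref{mass} and (R2) give
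\[
\nrm{Tw}\leq\sum_{|\mu|=l}\kappa_\mu\phi_{m_\mu}|w|_{b_\mu}\leq2^{-l}\max_{k\leq R}|w|_k .
\]
By Lemma \ref{krivine}, $T$ is not an isomorphism on any block subspace, so it is strictly singular.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
Let $c=\inf_n\phi_n$ and let $T$ be a non-compact operator on $X$. We use reflexivity, a gliding hump argument and a compact perturbation of $T$. They allow us to assume that there are unit vectors $x_n$ and $\delta>0$ such that $\nrm{Tx_n}\geq\delta$ and $z_n=|x_n|+|Tx_n|$ is a block sequence. Here the modulus is taken coordinatewise.

By \eqref{trivial} some constant $C$ is a bound for $(z_n)$. By \eqref{iterate} it remains a bound after any number of averaging steps. We choose inductively $m_1<m_2<\dots$ and $m_k$-fold averages $\theta^{-m_k}\sum_{i\in F_k}\lambda_iz_i$ with ranges $I_1<I_2<\dots$, and put
\[
u_k=\frac{\theta^{-m_k}}{2C}\sum_{i\in F_k}\lambda_ix_i,\qquad v_k=\frac{2C}{c\delta}\,Tu_k,\qquad N_k=\max I_{k-1}\quad(N_1=1).
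\]
Taking each $m_k$ large, and then the $k$-th average far enough out, we ensure that
\begin{enumerate}
\item[(i)] $\nrm{u_k}_{[N_k,j]}\leq\theta^{-j}$ for all $j$;
\item[(ii)] $\min I_k\geq4N_k$, and $\theta_{m_k}\nrm{u_i}_{\ell_1}\leq2^{-i}$ for $i<k$.
\end{enumerate}
The family $(Tx_i)_{i\in F_k}$ is $\mS_j[\mS_{m_k-j}]$-admissible for $j\leq m_k$, and $\theta_{m_k-j}\geq c\theta^{m_k-j}$. Therefore
\begin{enumerate}
\item[(iii)] $\nrm{v_k}_{[j]}\geq\theta^{-j}$ for $j\leq m_k$.
\end{enumerate}
Fix $a_k\geq0$. For finite $A\subset\N$ write $U_A=\sum_{k\in A}a_ku_k$, $V_A=\sum_{k\in A}a_kv_k$ and $e(A)=\sum_{k\in A}2^{-k}a_k$.

\begin{claim}
Let $A$ be a finite interval, let $j\leq m_k$ for all $k\in A$, and let $g$ be the sum of an $\mS_j$-admissible family in $K$. Then there are subsets $B<A'$ of $A$, possibly empty, such that
\[
|g(U_A)|\leq\nrm{V_{A'}}_{[j]}+\theta^{-j}\sum_{k\in B}a_k+e(A).
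\]
Moreover $\#B\leq2$, and $\#B\leq1$ if $j\geq1$.
\end{claim}

We argue by induction on the greatest height of the tree-analyses of the summands of $g$, and for a fixed height by induction on $j$.

Let $j=0$. The case $g=\pm e_s^*$ is clear, so let $g=\theta_ig'$, where $g'$ is the sum of an $\mS_i$-admissible family of smaller height. Let $k_0$ be the largest $k\in A$ with $m_k<i$, if there is one. By (ii), $|g(u_k)|\leq2^{-k}$ for $k<k_0$, and by (i), $|g(u_{k_0})|\leq1$. Apply the inductive hypothesis to $g'$ and the interval $\{k\in A:m_k\geq i\}$, multiply by $\theta_i$, and add $k_0$ to the resulting set $B$. Since $\theta_i\theta^{-i}\leq1$, this gives the Claim.

Let $j\geq1$. Write $g=g_1+\dots+g_N$, where $N\leq\min\supp g$ and the $g_s$ are successive sums of $\mS_{j-1}$-admissible families. Let $k_1$ be the first $k\in A$ for which $I_k$ meets $\supp g$. Put $B=\{k_1\}$ and $A'=\{k\in A:k>k_1\}$. Then $|g(u_{k_1})|\leq\theta^{-j}$, and $N\leq N_k$ for $k\in A'$.

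There are fewer than $N$ numbers $k\in A'$ for which $I_k$ meets two or more of the $g_s$. For these, (i) and (iii) give
\[
|g(u_k)|\leq\theta^{1-j}\leq\nrm{v_k}_{[j-1]}.
\]
The other $k\in A'$ for which $I_k$ meets $\supp g$ are covered by intervals $A_1<\dots<A_N$, disjoint from the numbers just considered, such that $g=g_s$ on $I_k$ for $k\in A_s$. Apply the inductive hypothesis to each $g_s$ and $A_s$, and use (iii) for the at most two exceptional terms. Altogether, $|g(U_{A'})|$ is at most $e(A')$ plus the sum of the norms $\nrm\cdot_{[j-1]}$ of at most $4N$ successive pieces of $V_{A'}$. By (ii) these pieces are $\mS_1$-admissible, so that sum is at most $\nrm{V_{A'}}_{[j]}$. The Claim is proved.

Taking $j=0$ and using $\nrm{v_k}\geq1$, we get $\nrm{U_A}\leq\nrm{V_A}+3\max_{k\in A}a_k\leq4\nrm{V_A}$. By unconditionality, $T$ is an isomorphism on the span of $(u_k)$. Hence $T$ is not strictly singular.
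\end{proof}

\begin{corollary}
Let $X=T[(\mS_n,\theta_n)_n]$ be regular and let $(\theta_n/\theta^n)$ be non-increasing. The following are equivalent:
\begin{enumerate}
\item $\theta_n/\theta^n\to0$;
\item $X$ admits a strictly singular non-compact operator;
\item every space built on $X$ admits a strictly singular operator with no compact power.
\end{enumerate}
\end{corollary}

\begin{remark}\label{open}
Three cases are not settled here. If $\phi_n\to0$ but $(\phi_n)$ is not monotone, we obtain a non-compact strictly singular operator on $X$ only, and say nothing about its powers or about the other spaces built on $X$. If $0=\liminf\phi_n<\limsup\phi_n$, we do not decide whether $X$ admits such an operator. Finally, as in \cite{MP}, the families $(\mA_n)$ are treated only when $n^a\theta_n\to\infty$ for all $a>0$.
\end{remark}

\end{document}
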